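\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title{\bf Time spent in a ball by a critical branching random walk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah and Schapira determined, in every dimension and uniformly in the radius, the tail of the time
that a critical branching random walk on $\Z^d$ spends in a ball. We give a short proof of their theorem,
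under the same moment assumptions. It rests on two inductions, one on generations and one on moments.
The only outside results it needs are Kolmogorov's survival estimate and the local limit theorem for
simple random walk.

\medskip
\noindent MSC 2010 \emph{subject classifications.} Primary 60G50; 60J80.
\end{abstract}

\section{Introduction}\label{sec-intro}

This note is about the probability that a critical branching random walk (BRW) on $\Z^d$ visits a ball
many times. For super-Brownian motion, Le Gall and Merle \cite{LGM} found the limit law of the occupation
measure of a distant ball, and showed that its normalisation is logarithmic in dimension four.
On the lattice, Angel, Hutchcroft and J\'arai \cite{AHJ} expanded the moments of the local time at one
site into diagrams. They proved that its tail is polynomial if $d\le 3$, stretched exponential if $d=4$,
and exponential if $d\ge 5$. Asselah and Schapira \cite{AS} extended this to balls of any radius, with the
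correct prefactor. In low dimension they build on the diagram bounds of \cite{AHJ}. For $d\ge4$ they
follow waves of particles between concentric spheres through an induction on scales, and their lower
bound in dimension four uses a spine decomposition and hitting estimates due to Zhu.
Since then, Asselah, Schapira and Sousi \cite{ASS} have obtained exponential upper bounds for general sets
when $d\ge5$, Berestycki, Hutchcroft and Jego \cite{BHJ} have computed exact exponents for
four-dimensional branching Brownian motion, and Lai \cite{Lai} has applied diagrams to the joint tail at
two sites. Our purpose is to prove the main theorem of \cite{AS} directly from the branching property at
the root.

We first describe the model. Let $\T$ be a Bienaym\'e-Galton-Watson tree whose offspring distribution
$\mu$ has mean one and variance $\sigma^2\in(0,\infty)$. As in \cite{AS}, we also ask that $\mu$ have a
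finite third moment if $d=3$, and a finite exponential moment if $d\ge 4$. Each vertex $u\in\T$ has a
generation $|u|$ and a position $S_u\in\Z^d$. The displacements along the edges are independent and
uniform among the $2d$ unit vectors. The root sits at $x$ under $\bP_x$, and $\bP=\bP_0$.
With $B_r=\{z\in\Z^d:\|z\|<r\}$ the Euclidean ball, the quantity of interest is
\[
\ell=\ell_\T(B_r):=\sum_{u\in\T}\1\{S_u\in B_r\}.
\]
All constants depend only on $d$ and $\mu$, and $\Theta(f)$ stands for a quantity lying between two
positive constant multiples of $f$.

\begin{theorem}[Asselah and Schapira \cite{AS}]\label{theo.main}
For all $r\ge1$ and $t\ge1$,
\[
\bP(\ell_\T(B_r)>t)=\Theta\Big(\frac1{\sqrt{\min(t,r^4)}}\Big)\times
\begin{cases}
\exp\big(-\Theta(t/r^4)\big)&\text{if }d\ge5,\\[2pt]
\exp\big(-\Theta(\sqrt{t/r^4})\big)&\text{if }d=4,\\[2pt]
(1+t/r^4)^{-\frac2{4-d}}&\text{if }d=1,2,3.
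\end{cases}
\]
\end{theorem}

\paragraph{Heuristics.}
One quantity accounts for all the regimes. Let $\mathbf P_x$ be the law of a simple random walk
$(S_n)_{n\ge0}$ started at $x$, and for real $N\ge1$ set
\begin{equation}\label{def.a}
p_n:=\sup_{x\in\Z^d}\mathbf P_x(S_n\in B_r),\qquad
a_N:=\sum_{0\le i\le j<N}p_j=\sum_{0\le j<N}(j+1)p_j .
\end{equation}
Take a vertex $u$ located in $B_r$, and a vertex $v$ with $|u|\le|v|<N$. If their ancestral lines separate
$i$ generations before $u$, then $v$ has made $j\ge i$ steps on its own, so it lies in $B_r$ with
probability at most $p_j$, wherever the separation occurred. Summing over $i$ and $j$, one visit to the
ball entails on average $\mathcal O(a_N)$ later visits before generation $N$. Since surviving $N$
generations costs $1/N$, one guesses that the tail behaves as
\[
\max_{N\ge1}\ \frac1N\exp(-t/a_N).
\]
If $d\le3$ or $t\le r^4$, the best choice is to make $a_N$ of order $t$. If $d\ge5$, then $a_N$ stops
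growing at $N=r^2$, where it is of order $r^4$. If $d=4$ and $N=r^2e^s$ with $s\geq 1$, then $a_N$ is of
order $r^4s$, and balancing $s$ against $t/(r^4s)$ gives the square root.

The proof relies on two estimates. The first one gives all the upper bounds. For $J\subset[0,\infty)$,
let $\ell_J$ be the number of vertices $u$ with $S_u\in B_r$ and $|u|\in J$. To treat the three moment
assumptions together, we put
\[
\varphi(y):=\sum_{k=1}^{\kappa}\frac{y^k}{k!},\qquad\text{where}\quad
\kappa:=\begin{cases}2&\text{if }d\le2,\\ 3&\text{if }d=3,\\ \infty&\text{if }d\ge4.\end{cases}
\]
In particular $\varphi(y)=e^y-1$ when $d\ge4$.

\begin{proposition}\label{prop.upper}
Assume $d\ge1$. There is $c_0>0$ such that for all $r,N\ge1$, $J\subset[0,N)$, $x\in\Z^d$ and
$0\le\lambda\le c_0/a_N$,
\[
\bE_x\big[\varphi(\lambda\ell_J)\big]\le2\lambda\,\bE_x[\ell_J].
\]
\end{proposition}

This also suffices for the polynomial lower bounds. The remaining lower bounds come from the second
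estimate. Here and below, $\alpha:=2$ if $d=4$, and $\alpha:=1$ if $d\ge5$.

\begin{proposition}\label{prop.lower}
Assume $d\ge4$. There is $c_1>0$ such that for all $r\ge1$ and all integers $k\ge1$,
\[
\bE\big[(\ell/r^4)^k\big]\ge r^{-2}\,(c_1k^\alpha)^k .
\]
\end{proposition}

Several ingredients are borrowed. The ways of passing from moments to tails are those of \cite{AHJ}:
cutting the tree at a well chosen generation, using a third moment when $d=3$, and applying the
Paley-Zygmund argument to a high power of the local time.
Proposition~\ref{prop.upper} follows a classical principle for semilinear equations \cite{BC,KV}: if $G$
is a Green operator and $G(g^2)$ is at most a small multiple of $g$, then the minimal solution of
$f=g+G(f^2)$ is at most $2g$. For $d\ge 5$, bounds of the form $G(g^2)\le Cg$ also drive the moment
estimates of \cite[Lemma 1]{LGM} and \cite{Lai}. The induction behind Proposition~\ref{prop.lower} is
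adapted from the lower bound in \cite[Lemma 3]{LGM}, which concerns a fixed moment of super-Brownian
motion.

The simplification comes from two points. First, Lemma~\ref{lem.square} obtains a space-time form of
$G(g^2)\le Cg$ just by ordering two time indices. It involves no spatial convolution and is the same in
all dimensions. Second, Lemma~\ref{lem.moments} arranges the induction of \cite{LGM} around an exact
Riemann sum, which makes it uniform in $k$ and $r$. We do not revisit the other results of \cite{AS},
on the number of particles frozen on a sphere.

Section~\ref{sec-notation} collects the standard facts we use. The two propositions are proved in
Sections~\ref{sec-upper} and~\ref{sec-lower}. We deduce Theorem~\ref{theo.main} for $d\le3$ or $t\le r^4$
in Section~\ref{sec-LD}, and for $d\ge4$ and $t\ge r^4$ in Sections~\ref{sec-UB4} and~\ref{sec-LB4}.

\section{Notation and basic tools}\label{sec-notation}

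The notation $f\lesssim g$ means $f\le Cg$ for a constant $C$, and $f\asymp g$ means $f=\Theta(g)$.
Let $P$ be the transition operator of the simple random walk, $Pf(x)=\mathbf E_x[f(S_1)]$, and write
$\mathbf P=\mathbf P_0$. Let $\xi$ be the number of children of the root, so that $\bE[\xi]=1$ and
$\bE\binom\xi2=\sigma^2/2$. The \emph{branching property} says that under $\bP_x$, given $\xi$, these
children start $\xi$ independent BRWs, each from an independent uniform neighbor of $x$.

We quote two results. The first is Kolmogorov's estimate \cite[Theorem 1, p.~19]{AN}, by which the height
$H:=\max_{u\in\T}|u|$ satisfies
\begin{equation}\label{Kol}
\bP(H\ge N)\lesssim1/N,\qquad\text{for all real }N\ge1.
\end{equation}
The second is the following consequence of the local limit theorem \cite[Section 2.1]{LL}. For $n\ge1$
and $z\in\Z^d$,
\begin{equation}\label{LLT}
\mathbf P(S_n=z)\lesssim n^{-d/2},\quad\text{and}\quad
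\mathbf P(S_n=z)\gtrsim n^{-d/2}\ \text{ if $\|z\|^2\le n$ and $n+\textstyle\sum_iz_i$ is even.}
\end{equation}
Everything else in this section is obtained by summing \eqref{LLT}. A sum over the ball gives
$p_n\lesssim\min(1,r^dn^{-d/2})$, and $\mathbf P(S_n\in B_r)\asymp\min(1,r^dn^{-d/2})$ for even $n\geq 2$.
Hence for all $N\ge1$,
\begin{equation}\label{bound.a}
a_N\lesssim N^2,\qquad\text{and}\qquad
a_N\lesssim\begin{cases}
r^dN^{2-d/2}&\text{if }d\le3,\\
r^4\log(2+N/r^2)&\text{if }d=4,\\
r^4&\text{if }d\ge5.
\end{cases}
\end{equation}
Each generation has mean size one, so $\bE_x[\ell_J]=\sum_{n\in J\cap\Z}\mathbf P_x(S_n\in B_r)$.
The interval $[N,3N)$ contains at most $3N$ integers, and at least $N/2$ even ones. Therefore
\begin{equation}\label{mean}
\bE[\ell_{[N,3N)}]\asymp N\min(1,r^dN^{-d/2}),\qquad\text{and}\qquad
\bE[\ell]\lesssim r^2\ \text{ if }d\ge4.
\end{equation}
Finally, keeping only the times $n\in[4R^2,8R^2)$ in the series below,
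\begin{equation}\label{Green}
G(z):=\sum_{n\ge1}\mathbf P(S_n=z)\gtrsim R^{2-d},\qquad\text{whenever $R\ge1$ and $\|z\|\le2R$.}
\end{equation}

\section{Proof of Proposition~\ref{prop.upper}}\label{sec-upper}

For integers $n\ge0$, define
\[
V_n(x):=\lambda\1\{n\in J,\ x\in B_r\},\qquad W_n:=\sum_{u\in\T}V_{n+|u|}(S_u),
\]
and let $f_n(x):=\bE_x[\varphi(W_n)]$ and $g_n(x):=\bE_x[W_n]$. All of these vanish for $n\ge N$.
As $W_0=\lambda\ell_J$, our goal is $f_0\le2g_0$. The branching property and the bound
$P^jV_m\le\lambda p_j$ give
\begin{equation}\label{rec.g}
g_n=V_n+Pg_{n+1}=\sum_{0\le j<N}P^jV_{n+j}\le\lambda a_N .
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{lem.square}
For all $n\ge0$, one has $\ \sum_{l\ge0}P^l(g_{n+l}^2)\le2\lambda a_N\,g_n$.
\end{lemma}

\begin{proof}
Expand the square, and in each product bound the factor with the larger time index:
\[
g_m^2\le2\sum_{0\le i\le j<N}(P^iV_{m+i})(P^jV_{m+j})\le2\lambda\sum_{0\le i\le j<N}p_j\,P^iV_{m+i}.
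\]
Consequently
\[
\sum_{l\ge0}P^l(g_{n+l}^2)\le2\lambda\sum_{0\le i\le j<N}p_j\sum_{l\ge0}P^{l+i}V_{n+l+i}.
\]
By \eqref{rec.g} the innermost sum is at most $g_n$, and what remains is the definition \eqref{def.a}
of $a_N$.
\end{proof}

We now show that $f_n$ obeys the same recursion as $g_n$, up to a quadratic error. For
$v,y_1,\dots,y_m\ge0$,
\[
1+\varphi(v+y_1+\dots+y_m)\le e^v\sum_{I\subset\{1,\dots,m\},\ |I|\le\kappa}\ \prod_{i\in I}\varphi(y_i).
\]
Indeed, the left side is the sum of $v^{k_0}y_1^{k_1}\cdots y_m^{k_m}/(k_0!\cdots k_m!)$ over
$k_0+\dots+k_m\le\kappa$, and each such term occurs on the right with $I=\{i\ge1:k_i\ge1\}$.
Apply this with $v=V_n(x)$, with $m=\xi$, and with $y_i$ the contribution to $W_n$ of the subtree of the
$i$-th child of the root. Taking expectations, the branching property yields
\begin{equation}\label{rec.f}
1+f_n\le e^{V_n}F(Pf_{n+1}),\qquad\text{where}\quad
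F(y):=\sum_{j=0}^\kappa\bE\Big[\binom\xi j\Big]y^j .
\end{equation}
Under our moment assumptions, $F$ is a polynomial if $d\le3$, and $F(y)=\bE[(1+y)^\xi]$ is a power series
with positive radius of convergence if $d\ge4$. Moreover $F(0)=F'(0)=1$. By Taylor's formula there are
constants $\delta,K>0$ such that
\begin{equation}\label{Taylor}
e^vF(y)\le1+v+y+K(v+y)^2,\qquad\text{for $v,y\ge0$ with $v+y\le\delta$.}
\end{equation}

Set $c_0:=\min(\frac\delta2,\frac1{8K})$. We prove $f_n\le2g_n$ by downward induction on $n$, the case
$n\ge N$ being trivial. Suppose that $f_m\le2g_m$ for all $m>n$. For every $m\ge n$, we get from
\eqref{rec.g} that $V_m+Pf_{m+1}\le2g_m\le\delta$. Thus \eqref{rec.f} and \eqref{Taylor} give
\[
f_m\le V_m+Pf_{m+1}+4Kg_m^2 .
\]
Iterating this inequality from $m=n$ onward, and then using Lemma~\ref{lem.square}, we obtain
\[
f_n\le g_n+4K\sum_{l\ge0}P^l(g_{n+l}^2)\le(1+8K\lambda a_N)\,g_n\le2g_n ,
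\]
which closes the induction. \hfill$\square$

\begin{remark}
No property of the ball or of the simple random walk was used in this section. The proposition holds for
any set and any Markov kernel on a countable space, with $a_N$ defined by \eqref{def.a}.
\end{remark}

\section{Proof of Proposition~\ref{prop.lower}}\label{sec-lower}

For $k\ge1$, let $m_k(x):=\bE_x[\ell^k]/k!$ and $h_k:=Pm_k$. We only add and multiply nonnegative
quantities, so we need not know in advance that these are finite. If $\ell_1,\dots,\ell_\xi$ are the times
spent in $B_r$ by the subtrees of the children of the root, the multinomial formula shows that
\[
\frac{\ell^k}{k!}\ge\sum_{i\le\xi}\frac{\ell_i^k}{k!}
+\sum_{i<i'\le\xi}\ \sum_{j=1}^{k-1}\frac{\ell_i^j}{j!}\cdot\frac{\ell_{i'}^{k-j}}{(k-j)!}.
\]
By the branching property, this implies
\begin{equation}\label{rec.m}
m_k\ge h_k+\frac{\sigma^2}2\sum_{j=1}^{k-1}h_jh_{k-j}.
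\end{equation}
Applying $P$ gives $h_k\ge Ph_k+\frac{\sigma^2}2P(\sum_jh_jh_{k-j})$, which we iterate. Together with
the formula for the first moment, we get
\begin{equation}\label{rec.h}
h_1(x)=\sum_{y\in B_r}G(y-x),\qquad
h_k(x)\ge\frac{\sigma^2}2\sum_{y\in\Z^d}G(y-x)\sum_{j=1}^{k-1}h_j(y)h_{k-j}(y).
\end{equation}
Now define
\[
\rho_x:=\max(\|x\|,r),\qquad\text{and}\qquad D(R):=\sum_{y\,:\,\rho_y\le R}\rho_y^{4-2d}.
\]

\begin{lemma}\label{lem.moments}
There is $b>0$ such that for all $r\ge1$, $k\ge1$ and $x\in\Z^d$,
\[
h_k(x)\ge b^{2k-1}\,|B_r|^k\,\rho_x^{2-d}\,D(\rho_x)^{k-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{Green} we can choose $b$ so that $\min(1,\frac{\sigma^2}2)\,G(y-x)\ge b\rho_x^{2-d}$ whenever
$\rho_y\le\rho_x$. This applies to every $y\in B_r$, which settles the case $k=1$. For $k\ge2$, keep only
the points with $\rho_y\le\rho_x$ in \eqref{rec.h}. The induction hypothesis gives the same lower bound for
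each of the $k-1$ products $h_j(y)h_{k-j}(y)$, whence
\[
h_k(x)\ge b^{2k-1}\,|B_r|^k\,\rho_x^{2-d}\sum_{y\,:\,\rho_y\le\rho_x}(k-1)D(\rho_y)^{k-2}\rho_y^{4-2d}.
\]
Let $0=D_0<D_1<\dots<D_n=D(\rho_x)$ be the values taken by the step function $D$ on $[0,\rho_x]$.
Grouping the points $y$ according to $\rho_y$, the last sum equals
\[
\sum_{i=1}^n(k-1)D_i^{k-2}(D_i-D_{i-1})\ge\int_0^{D_n}(k-1)s^{k-2}\,ds=D(\rho_x)^{k-1}.\qedhere
\]
\end{proof}

We may assume that $m_k(0)<\infty$. Since $m_k\ge h_k=Pm_k$ by \eqref{rec.m}, the process $m_k(S_n)$ is a
nonnegative supermartingale under $\mathbf P$. Stopping it when the walk leaves $B_R$, we find that for any
$R\ge r$,
\[
m_k(0)\ge\min_{R\le\|x\|\le2R}h_k(x)\ge b^{2k-1}\cdot|B_r|(2R)^{2-d}\cdot\big(|B_r|D(R)\big)^{k-1}.
\]
If $d\ge5$ take $R=r$, so that $D(R)\ge|B_r|r^{4-2d}$. If $d=4$ take $R=2^kr$. Then $D(R)\gtrsim k$, because
each of the shells $\{2^{i-1}r<\|y\|\le2^ir\}$, $1\le i\le k$, contributes at least a constant.
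As $|B_r|\asymp r^d$, in both cases
\[
|B_r|(2R)^{2-d}\gtrsim4^{-k}r^2,\qquad\text{and}\qquad|B_r|D(R)\gtrsim k^{\alpha-1}r^4 .
\]
Hence $\bE[\ell^k]\ge k!\,c^k\,k^{(\alpha-1)(k-1)}\,r^{4k-2}$ for a constant $c>0$. The proposition follows
from $k!\ge(k/e)^k$ and $k^{k-1}\ge(k/2)^k$. \hfill$\square$

\section{Proof of Theorem~\ref{theo.main} in low dimension and for short times}\label{sec-LD}

Suppose that $d\le3$ or $t\le r^4$. Let $\I:=[1,\infty)$ if $d\le3$, and $\I:=[1,r^2]$ if $d\ge4$.
For $N\in\I$, put
\[
A(N):=\min(N^2,r^dN^{2-d/2}),
\]
which is just $N^2$ when $N\le r^2$. We have $t=A(N)$ for a unique $N\in\I$, namely $N=\sqrt t$ if
$t\le r^4$, and $N=r^2(t/r^4)^{2/(4-d)}$ otherwise. So the statement to be proved is
\begin{equation}\label{goal.poly}
\bP(\ell>A(N))\asymp1/N,\qquad\text{for }N\in\I.
\end{equation}
Let $X_N:=\ell_{[N,3N)}$ and $k:=\min(\kappa,3)$. For $N\in\I$, we know from \eqref{bound.a} that
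$a_{3N}\lesssim A(N)$. Then \eqref{mean}, and Proposition~\ref{prop.upper} with $\lambda=c_0/a_{3N}$, give
\begin{equation}\label{block}
\bE[X_N]\asymp\frac{A(N)}N,\qquad\text{and}\qquad
\bE[X_N^j]\lesssim a_{3N}^{j-1}\,\bE[X_N]\lesssim\frac{A(N)^j}N\quad\text{for }2\le j\le k.
\end{equation}

\paragraph{The upper bound.}
The function $s\mapsto A(s)s^{-1/k-1/6}$ is nondecreasing on $\I$, since $2-\frac d2\ge\frac1k+\frac16$ when
$d\le3$. Also $A(1)=1$, and $\ell_{[0,N)}\le1+\sum_{1\le 3^i\le N}X_{3^i}$. By Minkowski's inequality and
\eqref{block},
\[
\bE\big[\ell_{[0,N)}^k\big]^{1/k}\lesssim\sum_{1\le 3^i\le N}\frac{A(3^i)}{3^{i/k}}
\le\frac{A(N)}{N^{1/k}}\sum_{1\le 3^i\le N}\Big(\frac{3^i}N\Big)^{1/6}\lesssim\frac{A(N)}{N^{1/k}}.
\]
Markov's inequality and \eqref{Kol} now yield
\[
\bP(\ell>A(N))\le\bP(H\ge N)+A(N)^{-k}\,\bE\big[\ell_{[0,N)}^k\big]\lesssim1/N.
\]

\paragraph{The lower bound.}
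The variable $X_N$ is at most $\ell$, and it vanishes unless $H\ge N$. Thus for $\varepsilon\in(0,1)$, by
the Cauchy-Schwarz inequality,
\[
\bE[X_N]\le\varepsilon A(N)\,\bP(H\ge N)+\bE[X_N^2]^{1/2}\,\bP(\ell>\varepsilon A(N))^{1/2}.
\]
By \eqref{Kol} and \eqref{block}, we can fix a constant $\varepsilon$ for which the first term on the right
is at most $\bE[X_N]/2$. It follows that for all $N\in\I$,
\[
\bP(\ell>\varepsilon A(N))\ge\frac{\bE[X_N]^2}{4\,\bE[X_N^2]}\gtrsim\frac1N .
\]
If $N/\varepsilon^2\in\I$, we apply this with $N/\varepsilon^2$ in place of $N$. Since $A(s)/\sqrt s$ is
nondecreasing on $\I$, we have $\varepsilon A(N/\varepsilon^2)\ge A(N)$, and the lower bound in
\eqref{goal.poly} follows. The only other case is $d\ge4$ and $\varepsilon^2r^2<N\le r^2$. There it suffices
to know that $\bP(\ell>r^4)\gtrsim r^{-2}$, which Section~\ref{sec-LB4} proves without using the present
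section. \hfill$\square$

\section{Proof of Theorem~\ref{theo.main}: upper bounds in $d\ge4$}\label{sec-UB4}

Suppose from now on that $d\ge4$ and $t\ge r^4$, and write $t=s^\alpha r^4$ with $s\ge1$. In this notation
the theorem asserts that $r^{-2}e^{-Cs}\lesssim\bP(\ell>t)\lesssim r^{-2}e^{-cs}$, for some constants
$c,C>0$.

Take $N=r^2e^s$. Then $a_N\lesssim s^{\alpha-1}r^4$ by \eqref{bound.a}. So Proposition~\ref{prop.upper}
applies with $J=[0,N)$ and $\lambda=cs^{1-\alpha}r^{-4}$, provided the constant $c\in(0,1)$ is small enough.
Note that $\lambda t=cs$, and that $\lambda\bE[\ell]\lesssim r^{-2}$ by \eqref{mean}. Markov's inequality for
$e^{\lambda\ell_J}-1$, together with \eqref{Kol}, gives
\begin{equation}\label{tail.upper}
\bP(\ell>s^\alpha r^4)\le\bP(H\ge N)+\frac{2\lambda\,\bE[\ell]}{e^{cs}-1}\lesssim r^{-2}e^{-cs},
\end{equation}
as required. \hfill$\square$

\section{Proof of Theorem~\ref{theo.main}: lower bounds in $d\ge4$}\label{sec-LB4}

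Let $Y:=\ell/r^4$. Integrating \eqref{tail.upper}, and using that $\bE[Y]\lesssim r^{-2}$, we get for all
integers $k\ge1$,
\[
\bE[Y^k]\le\bE[Y]+\int_1^\infty\alpha k\,v^{\alpha k-1}\,\bP(Y>v^\alpha)\,dv
\lesssim r^{-2}\big(1+c^{-\alpha k}(\alpha k)!\big).
\]
Combined with Proposition~\ref{prop.lower}, this shows that for a constant $C_1\ge1$ and all $k\ge1$,
\begin{equation}\label{two.sided}
r^{-2}(c_1k^\alpha)^k\le\bE[Y^k]\le r^{-2}(C_1k^\alpha)^k .
\end{equation}
Given $s\ge1$, choose $k=\lceil Ms\rceil$ with $M:=(2C_1/c_1)^{1/\alpha}$. Then
$c_1k^\alpha\ge2C_1s^\alpha$, so by \eqref{two.sided},
\[
\bE\big[Y^k\1\{Y\le s^\alpha\}\big]\le s^{\alpha(k-1)}\,\bE[Y]\le C_1r^{-2}s^{\alpha k}\le\tfrac12\,\bE[Y^k].
\]
At least half of $\bE[Y^k]$ therefore comes from the event $\{Y>s^\alpha\}$. By the Cauchy-Schwarz
inequality and \eqref{two.sided},
\[
\bP(\ell>s^\alpha r^4)\ge\frac{\bE[Y^k]^2}{4\,\bE[Y^{2k}]}
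\ge\frac1{4r^2}\Big(\frac{c_1}{2^\alpha C_1}\Big)^{2k}\ge\frac{e^{-Cs}}{4r^2}
\]
for a constant $C$, since $k\le(M+1)s$. Theorem~\ref{theo.main} is now proved in all cases.
\hfill$\square$

\end{document}
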